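# Escapes in Hamiltonian systems with multiple exit channels: the high-energy laws

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the escape dynamics of the four-channel oscillator $H=\frac12(\dot x^2+\dot y^2+x^2+y^2)-x^2y^2$ at every sufficiently large energy $h$. We prove that its bounded orbits form a single hyperbolic set with a complete symbolic code. Hence there are no stability islands, and almost every orbit escapes. The four basins of escape have one common boundary, whose dimension on the phase plane is $1+\ln 3/(4\sqrt h+O(1))$. The escape rate is asymptotic to $4\sqrt h/\pi$, and the proportion of orbits that do not escape directly is of exact order $h^{-1/4}e^{-4\sqrt h}$. By contrast, the two-channel oscillator has stability islands at arbitrarily high energies. No step relies on numerical computation.

## 1 Introduction

Above its escape energy, the energy surface of an open Hamiltonian system splits into basins of escape, one for each channel, and a set of trapped orbits. Three or more basins have the Wada property if they all have the same boundary [1, 2].

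Perturbed harmonic oscillators are standard models of this situation [3–5]. Zotos [6] integrated grids of orbits in oscillators with two, three and four channels, at energies $h\le1$. As the energy grew, trapped orbits vanished from the grids, the basin boundaries became less fractal, and direct escapes took over. For four channels he later computed the uncertainty dimension and inferred the Wada property from the plots [7]. Numerical evidence for Wada basins is available in many related systems [8–10]. However, a grid cannot exclude small islands, and such islands have been found at energies where the main ones have already disappeared [11].

Rigorous work on potentials of this kind has treated the periodic orbits in the channels [12], stability transitions [13], and energies slightly above the escape value [14]. Complete codings of the trapped orbits are known for well-separated convex obstacles [15] and for Coulombic potentials at high energy [16]. The latter is the closest precedent for our result. To our knowledge, no such theorem has been obtained for the oscillators of [6].

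We have two aims: (i) to classify all trapped orbits of the four-channel system at high energy, and (ii) to derive sharp laws for the trends observed in [6, 7]. The main difficulty is that the high-energy limit is singular, because the limit system has no bounded orbit. We use Shilnikov's boundary value method [17] and the idea of an anti-integrable limit [18]. As in [16], negative curvature of the Jacobi metric supplies transversality.

Section 2 gives the basic properties of the potential, and Section 3 constructs a return map. The theorems are stated and proved in Section 4 and discussed in Section 5.

## 2 Properties of the model potential

The Hamiltonian
$$H=\tfrac12(\dot x^2+\dot y^2+x^2+y^2)-x^2y^2=h \tag{1}$$
has escape energy $1/4$. It is invariant under time reversal and under the symmetries of the square.

An orbit *escapes through channel $k$* if $|xy|\to\infty$ in the $k$th quadrant as $t$ approaches the end of its interval of existence. Such orbits form the basin $\mathcal B_k$. The rest of the energy surface is the *trapped set* $\mathcal T$. The orbits trapped in both directions of time form the set $\mathcal K$.

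Put $\varepsilon=(2h)^{-1/4}$ and replace $(x,y,t)$ by $(x/\varepsilon,y/\varepsilon,\varepsilon t)$. With $r^2=x^2+y^2$, $w=xy$ and speed $v$, we obtain
$$\ddot x=(2y^2-\varepsilon^2)x,\qquad \ddot y=(2x^2-\varepsilon^2)y,\qquad v^2=1-\varepsilon^2r^2+2w^2. \tag{2}$$
All proofs concerning (1) use these variables, with $0\le\varepsilon\le1$. The *interior region* is $\mathcal I=\{|w|\le1\}$. In it $v^2\le3$, and it is compact if $\varepsilon>0$.

Differentiation gives
$$\ddot w=2\dot x\dot y+2(r^2-\varepsilon^2)w,\qquad \frac{d^2r^2}{dt^2}=2+12w^2-4\varepsilon^2r^2. \tag{3}$$
If $\dot w=0$ and $r>0$, the velocity is parallel to $(x,-y)$, so $\dot x\dot y=-v^2w/r^2$. Therefore
$$\ddot w=\frac{2w}{r^2}\,(x^4+y^4-1)\qquad\text{when }\dot w=0. \tag{4}$$

**Lemma 1.** If $|w|\ge1$ and $d|w|/dt\ge0$ at some time, then $|w|$ increases strictly afterwards. In particular, the times that an orbit spends in $\mathcal I$ form an interval. If $\varepsilon>0$, the basins are open, every trapped orbit eventually stays in $\mathcal I$, and $\mathcal K\subset\mathcal I$.

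*Proof.* Since $x^4+y^4\ge2w^2$, Eq. (4) shows that every critical point of $|w|$ with $|w|\ge1$ is a nondegenerate minimum. This proves the first two claims.

Let $\varepsilon>0$. Suppose that $|w|$ were eventually monotone, with a finite limit at least $1$. By (2) the orbit would be bounded, and $w$ would be constant on its limit set. This contradicts (4). Hence an orbit escapes exactly when it reaches the open set $\{|w|>1,\ d|w|/dt>0\}$, and every other orbit enters $\mathcal I$ for good. A state with $|w|\ge1$ escapes in at least one direction of time. ∎

We call $t_0$ an *inner time* of an orbit if the orbit lies in $\mathcal I$ during $[t_0-1,t_0+1]$. At such times a distant particle must be close to an axis.

**Lemma 2.** At an inner time with $r\ge10$ and $x\ge|y|$, we have $|y|\le Cr^{-3}$ and $|\dot y|\le Cr^{-2}$, where $C$ is an absolute constant.

*Proof.* Let the time be $0$ and the radius $r_0$. On $[-1,1]$ the function $q=2(r^2-\varepsilon^2)$ lies in $[r_0^2,4r_0^2]$, and $|\ddot w-qw|\le3$ by (3). The maximum principle gives
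$$|w(t)|\le \frac{3}{r_0^2}+\frac{\cosh r_0t}{\cosh r_0}.$$
For $|t|\le1/r_0$ we thus have $w=O(r_0^{-2})$ and $\ddot w=O(1)$, so $\dot w(0)=O(r_0^{-1})$. Now use $y=w/x$ and $\dot y=(\dot w-\dot xy)/x$. ∎

## 3 Analytical methods

We label the half-axes $\mathsf E,\mathsf N,\mathsf W,\mathsf S$. The potential has a ridge along each of them. We treat the ridges and the centre separately and then join the pieces.

### 3.1 Motion along a ridge

We describe $\mathsf E$, the other cases following by rotation. For $x>0$ write
$$x=\rho\,s(\tau),\qquad \dot x=\rho\cos\varepsilon\tau,\qquad s(\tau)=\varepsilon^{-1}\sin\varepsilon\tau,$$
with $\rho>0$ and $0<\tau<\pi/\varepsilon$. Set
$$\lambda=\sqrt2\,s,\quad u=\lambda y,\quad p=\dot y,\quad \sigma=\int_R^\tau\lambda\,d\tau,\quad \mu=\frac{d\ln\lambda}{d\sigma},\quad \nu=\frac{\varepsilon^2}{\lambda^2},$$
where $R$ is a constant chosen below. Eq. (2) gives
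$$\dot\tau=1-u^2,\qquad w=\frac{\rho u}{\sqrt2},\qquad \rho^2=\frac{1-p^2-\nu u^2}{1-u^2},$$
$$\frac{du}{d\sigma}=\mu u+\frac{p}{1-u^2},\qquad \frac{dp}{d\sigma}=\frac{(\rho^2-\nu)u}{1-u^2}.$$
In the variables $z=(\alpha,\beta)=\frac12(u+p,\,u-p)$ this becomes
$$\frac{d\alpha}{d\sigma}=\alpha+g_1,\qquad \frac{d\beta}{d\sigma}=-\beta+g_2, \tag{5}$$
where $g(\sigma,0)=0$ and
$$D_zg=\frac\mu2\begin{pmatrix}1&1\\1&1\end{pmatrix}+O(\nu+|z|^2). \tag{6}$$

We use the maximum norm and put $Q=[-\kappa,\kappa]^2$. If $\varepsilon R\le1/4$, then $\mu$ and $\nu$ are $O(R^{-2})$ for $R\le\tau\le\pi/\varepsilon-R$. The *ridge* is the set of states with $\tau$ in this interval and $z\in Q$.

We fix $\kappa$ small and then $R\ge20$ large, so that $R^2\kappa\ge40$ and the following hold.

* On the ridge, $\|D_zg\|\le1/10$, $|u|\le1/2$ and $0.9\le\rho\le1.1$. Hence $x\ge0.8R$ there, and the ridge lies in $\mathcal I$.
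* At inner times with $r\ge R/2$ and $x\ge|y|$, we have $|y|\le1$, $0.9\le\rho\le1.1$ and $|z|\le\kappa/2$. This follows from Lemma 2, since $\rho^2=1-\dot y^2-\varepsilon^2y^2+2w^2$.

From now on $\varepsilon$ is small. The constants in $C$, $O(\cdot)$ and $\asymp$ do not depend on it. Here $X\asymp Y$ means $Y/C\le X\le CY$.

Let $\Sigma^+$ and $\Sigma^-$ be the faces $\tau=R$ and $\tau=\pi/\varepsilon-R$ of the ridge. They are transverse to the flow and have coordinates $z\in Q$. The second property above implies:

**(F)** During inner times, every state with $r\ge2R$ lies in a ridge. A ridge can then be entered only through $\Sigma^+$ and left only through $\Sigma^-$.

For $\varepsilon=0$ we take $s=\tau$. The ridge then consists of the outward half $\tau\ge R$ and its time reverse, and (F) still holds. The faces $\Sigma^\pm$ depend smoothly on $\varepsilon$ down to $0$.

A *passage* is an orbit segment inside a ridge from $\Sigma^+$ to $\Sigma^-$. Its length in the variable $\sigma$ is
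$$\ell=\frac{2\sqrt2}{\varepsilon^2}\cos\varepsilon R=4\sqrt h+O(1).$$
We write $\Lambda=e^{4\sqrt h}$.

**Lemma 3.** For each $(a,b)\in Q$ there is exactly one passage with $\alpha(\ell)=a$ and $\beta(0)=b$. It lasts a time $\pi/\varepsilon+O(1)$, and
$$\alpha(0)=F_\varepsilon(b,a),\qquad \beta(\ell)=F_\varepsilon(a,b),$$
where $F_\varepsilon$ is smooth, $|F_\varepsilon|\le\kappa/2$ and $\partial_2F_\varepsilon\asymp\Lambda^{-1}$.

As $\varepsilon\to0$, $F_\varepsilon(b,a)$ tends in $C^1(Q)$ to a function $f(b)$ with $f(0)=0$. For $\varepsilon=0$, the curve $\alpha=f(\beta)$ consists of the points of $\Sigma^+$ whose orbits stay in the ridge forever.

*Proof.* The boundary value problem is equivalent to
$$\alpha(\sigma)=ae^{\sigma-\ell}-\int_\sigma^\ell e^{\sigma-\sigma'}g_1\,d\sigma',\qquad \beta(\sigma)=be^{-\sigma}+\int_0^\sigma e^{\sigma'-\sigma}g_2\,d\sigma'. \tag{7}$$
The right side maps $C([0,\ell],Q)$ into itself and contracts by a factor $1/10$. This gives existence, uniqueness and smoothness, together with $|\alpha(0)|\le\kappa/2$ and $|\partial_bz|\le10/9$. Time reversal exchanges $\alpha$ with $\beta$ and $\sigma$ with $\ell-\sigma$, which gives the formula for $\beta(\ell)$.

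The weight $m(\sigma)=e^{-\sigma/2}+e^{(\sigma-\ell)/2}$ satisfies $m(\sigma')\le e^{|\sigma-\sigma'|/2}m(\sigma)$. So (7) yields $\sup|z|/m\le\kappa+\frac15\sup|z|/m$, and $\int|z|^2d\sigma=O(1)$. The duration follows from $\dot\tau=1-u^2$.

Since $\lambda$ takes the same value at both ends, $\int\mu\,d\sigma=0$. Moreover,
$$\int\mu^2d\sigma\le2\int\lambda^{-3}d\tau=O(1),\qquad \int\nu\,d\sigma=\varepsilon^2\int\lambda^{-1}d\tau=O(1).$$
Let $G=D_zg$ along the passage. By (6), $\int G_{11}\,d\sigma=O(1)$ and $\|G\|_{L^2}=O(1)$.

Put $(\xi,\eta)=\partial_az$. Then $\eta(0)=0$ and $\xi(\ell)=1$, so $\xi(0)\ne0$. The slope $k=\eta/\xi$ satisfies
$$k'=G_{21}-(2+G_{11}-G_{22})k-G_{12}k^2,\qquad k(0)=0.$$
Thus $|k|\le1$ throughout and $|k|'\le|G_{21}|-|k|$, which gives $\|k\|_{L^2}\le\|G_{21}\|_{L^2}$. Integrating $(\ln\xi)'=1+G_{11}+G_{12}k$, we find
$$\partial_2F_\varepsilon=\xi(0)=e^{-\ell+O(1)}\asymp\Lambda^{-1}.$$

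For $\varepsilon=0$, the same contraction applies with $\ell=\infty$ and without the term containing $a$. It gives a unique solution in $Q$ with $\beta(0)=b$, which defines $f$. It also gives a unique bounded solution of the variational equation with $\delta\beta(0)=1$. Now let $\varepsilon\to0$ while $(a,b)$ converges. The functions $z$ and $\partial_bz$ are uniformly bounded and equicontinuous, and their locally uniform limits must be these two solutions. This proves the $C^1$ convergence. ∎

### 3.2 Motion through the centre

**Lemma 4.** For $\varepsilon=0$, exactly twelve orbits lie in $\mathcal I$ at all times. There is one orbit $\gamma_{ij}$ for each ordered pair $i\neq j$ of ridges. It arrives from infinity along $i$ and departs along $j$.

The orbit $\gamma_{ij}$ meets the faces only twice: at an interior point $\zeta_{ij}$ of $\Sigma_i^-$, and then at an interior point of $\Sigma_j^+$. Along it, the flow carries the curve $\beta=f(\alpha)$ of $\Sigma_i^-$ to a curve transverse to $\alpha=f(\beta)$ in $\Sigma^+_j$.

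*Proof. Possible ends.* Consider an orbit contained in $\mathcal I$. By (3), $r^2$ is convex and tends to infinity in both directions. By (F), both ends of the orbit lie in ridges. By (2), $|x|$ and $|y|$ are convex functions of time.

Suppose that the orbit arrives along $\mathsf E$, so that $y\to0$ as $t\to-\infty$. If $y\equiv0$, it is the axial orbit from $\mathsf E$ to $\mathsf W$. Otherwise $|y|$ is positive and increases to infinity, so the orbit departs along $\mathsf N$ or $\mathsf S$. In the case $\mathsf N$, the same argument in reverse time shows that $x$ decreases strictly from $\infty$ to $0$. The orbit is then a graph over $0<x<\infty$ in the first quadrant.

While $r\ge R/2$, the orbit stays next to one half-axis and $\tau$ is monotone. Since $r^2$ is convex and the two ends differ, these times form two half-lines. This proves the claim about the faces.

*Existence.* Launch an orbit from $(c,c)$, $0<c\le1$, in the direction $(-1,1)$. Along it $y$ increases. Consider the values of $c$ for which $x$ becomes negative, and those for which $w$ exceeds $1$. These two sets are open. They are disjoint, by convexity of $|x|$ and Lemma 1. The first contains all small $c$, and the second contains $1$.

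Some $c$ therefore lies in neither set. Its orbit stays in $\mathcal I$ and departs along $\mathsf N$. Reflection in the diagonal, combined with time reversal, shows that it arrived along $\mathsf E$ inside $\mathcal I$.

*Curvature.* Orbits are geodesics of the Jacobi metric $(1+2w^2)(dx^2+dy^2)$, whose curvature is
$$K=-\frac{2r^2(1-2w^2)}{(1+2w^2)^3}. \tag{8}$$
On an orbit contained in $\mathcal I$, Lemma 2 gives $w\to0$ at both ends. At a positive maximum of $|w|$, Eq. (4) gives $2w^2\le x^4+y^4\le1$. The whole orbit therefore lies in the region $2w^2\le1$, where $K\le0$.

*Uniqueness.* Suppose that two orbits join $\mathsf E$ to $\mathsf N$. Take a component $D$ of the open region between their graphs. Then $K<0$ in $D$. Each end of $D$ is either a corner or a cusp at infinity.

Cut off each cusp by a distant segment perpendicular to its axis. By Lemma 2, the total geodesic curvature of the segment tends to $0$ as it recedes, and its two angles tend to $\pi/2$. The Gauss–Bonnet formula shows that the integral of $K$ over $D$ equals the sum of the angles at the true corners. This sum is nonnegative, a contradiction. Symmetry covers the other pairs of ridges.

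*Transversality.* A tangency would give a variation of $\gamma_{ij}$ at fixed energy which is not along the flow, and for which $\delta z$, taken at fixed $\tau$, is bounded at both ends. Its normal Jacobi field $J=\dot x\,\delta y-\dot y\,\delta x$ is not identically zero.

On an end along $\mathsf E$ we have $\delta y=\delta u/\lambda=O(\tau^{-1})$, $\delta x=\tau\,\delta\rho=O(\tau)$ and $\dot y=O(\tau^{-2})$. So $J\to0$ at both ends. But $J''+KJ=0$ in Jacobi arc length, with $K\le0$. Hence $|J|$ is convex and must vanish identically, a contradiction. ∎

### 3.3 The return map

Choose small closed discs $U_{ij}\subset\Sigma_i^-$ centred at $\zeta_{ij}$, independent of $\varepsilon$ in the coordinates $z$. For small $\varepsilon$, the first face $\Sigma^+$ reached from $U_{ij}$ is $\Sigma_j^+$. It is reached in bounded time, by a map $T_{ij}$ that depends smoothly on the point and on $\varepsilon$. We take the discs so small that they are pairwise disjoint, and so are their images.

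**Lemma 5.** For small $\varepsilon>0$ there are smooth functions $A_{ij},B_{ij}:Q\to(-\kappa,\kappa)$ with the following property. The passage $(a,b)$ on ridge $i$ ends in $U_{ij}$ and is followed by the passage $(a',b')$ on ridge $j$ if and only if
$$a=A_{ij}(a',b),\qquad b'=B_{ij}(a',b). \tag{9}$$
All first derivatives of these functions are $O(\Lambda^{-1})$, and
$$|\partial_{a'}A_{ij}|\asymp|\partial_bB_{ij}|\asymp\Lambda^{-1}.$$

*Proof.* Let $\zeta\in U_{ij}$ be the end of the first passage, and write $T=T_{ij}$. Then $a=\alpha(\zeta)$ and $b'=\beta(T\zeta)$. By Lemma 3, the matching condition is
$$\Psi_\varepsilon(\zeta):=\Big(\beta(\zeta)-F_\varepsilon(\alpha(\zeta),b),\ \ \alpha(T\zeta)-F_\varepsilon(\beta(T\zeta),a')\Big)=0.$$
As $\varepsilon\to0$, $\Psi_\varepsilon$ converges in $C^1$, uniformly in $(a',b)$, to a map $\Psi_0$ independent of $(a',b)$. By Lemma 4, $\zeta_{ij}$ is a nondegenerate zero of $\Psi_0$.

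Take first $U_{ij}$ and then $\varepsilon$ small enough. Then $\Psi_\varepsilon$ has exactly one zero $\zeta(a',b)$ in $U_{ij}$, and this zero tends uniformly to $\zeta_{ij}$. It defines $A_{ij}$ and $B_{ij}$. Implicit differentiation gives
$$\partial_{a'}\zeta=\partial_2F_\varepsilon(b',a')\,(D\Psi_\varepsilon)^{-1}e_2,\qquad \partial_b\zeta=\partial_2F_\varepsilon(a,b)\,(D\Psi_\varepsilon)^{-1}e_1,$$
where $e_1,e_2$ is the standard basis. The upper bounds follow.

The limit vector $(D\Psi_0)^{-1}e_2$ is nonzero and tangent to the graph $\beta=f(\alpha)$, so its $\alpha$-component is nonzero. Likewise $DT\,(D\Psi_0)^{-1}e_1$ is tangent to $\alpha=f(\beta)$ and has nonzero $\beta$-component. This gives the lower bounds. ∎

Let $Q_i$ be a copy of $Q$, embedded in $\Sigma_i^+$ by sending $(a,b)$ to the start of its passage. On $\Sigma^+_{\mathsf E}$ the invariant symplectic area is $|dy\wedge dp|$. By symmetry, the area element on every $Q_i$ is
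$$\frac{2\,\partial_2F_\varepsilon}{\lambda(R)}\,da\,db\asymp\Lambda^{-1}da\,db. \tag{10}$$
Eq. (9) defines a return map $P$ on three disjoint vertical strips in each $Q_i$. It maps them onto horizontal strips, one in each of the other three squares. The next lemma shows that $P$ misses no trapped orbit.

**Lemma 6.** For each small $\varepsilon>0$ there is $L$ with the following property. Suppose that an orbit lies in $\mathcal I$ from time $t_1$ to time $t_2\ge t_1+2L$. Then it runs through a chain of passages linked by $P$, the first starting in $[t_1,t_1+L]$ and the last starting after $t_2-L$. If $t_2=\infty$, the chain is infinite.

*Proof.* By (3), $d^2r^2/dt^2\ge1$ while $r\le2R$. So every time interval of length $6R$ contains a time with $r\ge2R$. A ridge is crossed in less than $2\pi/\varepsilon$. By (F), such a time therefore belongs to a passage, provided that it is more than $2\pi/\varepsilon+1$ away from $t_1$ and $t_2$. This starts the chain.

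We claim that there is $L_0$ such that, for all small $\varepsilon$, a passage on ridge $i$ followed by a further time $L_0$ in $\mathcal I$ ends in some $U_{ij}$. Otherwise take counterexamples with $\varepsilon\to0$ and $L_0\to\infty$. The durations of the passages also tend to infinity. Their endpoints therefore accumulate at a point of $\Sigma_i^-$ whose whole orbit, for $\varepsilon=0$, lies in $\mathcal I$. By Lemma 4 this point is the centre of some $U_{ij}$, a contradiction.

From $U_{ij}$ the orbit reaches $\Sigma_j^+$. By (F), it completes the next passage if it stays in $\mathcal I$ for another $2\pi/\varepsilon+1$. Induction finishes the proof. ∎

## 4 Results

### 4.1 Case I: Four channels of escape

We state the theorem in the original variables, in which $\mathcal I=\{|xy|\le\sqrt{2h}\}$. As in [6], the phase plane $\Pi$ is the disc $x^2+\dot x^2<2h$ of initial conditions with $y=0$ and $\dot y>0$. An orbit *escapes directly* if it escapes without meeting $y=0$ again.

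**Theorem 1.** There is $h_0$ such that the Hamiltonian (1) has the following properties for every $h\ge h_0$.

**(a) Trapped orbits.** The set $\mathcal K$ is compact and uniformly hyperbolic. The flow on it is a suspension of the shift on all bi-infinite sequences of $\mathsf E,\mathsf N,\mathsf W,\mathsf S$ with no two consecutive symbols equal. The trapped set $\mathcal T$ is the stable set of $\mathcal K$.

**(b) Wada property.** $\partial\mathcal B_1=\partial\mathcal B_2=\partial\mathcal B_3=\partial\mathcal B_4=\mathcal T$. The same holds on every surface transverse to the flow, including $\Pi$.

**(c) Dimension.** Near each of its points, $\mathcal T$ has Hausdorff dimension $2+d(h)$, and $\mathcal T\cap\Pi$ has dimension $1+d(h)$, where
$$d(h)=\frac{\ln3}{4\sqrt h+O(1)}.$$
In particular, almost every orbit escapes.

**(d) Escape rate.** Let $M(t)$ be the Liouville volume of the states that remain in $\mathcal I$ during $[0,t]$. As $t\to\infty$, the upper and lower limits of $-t^{-1}\ln M(t)$ are both $4\sqrt h/\pi+O(h^{1/4})$.

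**(e) Percentages.** Let $N_{de}/N_0$ be the area fraction of $\Pi$ that escapes directly. Let $N_-/N_0$ be the fraction that escapes through the two channels with $y<0$. Then
$$1-N_{de}/N_0\ \asymp\ N_-/N_0\ \asymp\ h^{-1/4}e^{-4\sqrt h}.$$

*Proof of (a).* Differentiating (9) and using Lemma 5, we find for large $\Lambda$ that
$$|\delta b|\le|\delta a|\quad\Longrightarrow\quad|\delta a'|\asymp\Lambda|\delta a|\quad\text{and}\quad|\delta b'|\le\tfrac12|\delta a'|. \tag{11}$$
The same holds for $P^{-1}$ with $a$ and $b$ exchanged. Thus $P$ maps disjoint vertical strips onto disjoint horizontal strips, with strictly invariant expanding cones.

These are the Conley–Moser conditions [19, 20]. They imply that the maximal invariant set of $P$ is hyperbolic and conjugate to the shift with the allowed transitions, here all $i\to j$ with $i\neq j$. They also imply that the points with a given infinite forward itinerary form a local stable manifold.

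By Lemmas 1 and 6, every trapped orbit contains an infinite forward chain. For an orbit in $\mathcal K$, let $t_1\to-\infty$ in Lemma 6. The resulting chains are nested, because $P$ is a first return map to the faces $\Sigma^+$. They therefore form a bi-infinite chain. Conversely, every chain lies in $\mathcal I$ by Lemma 1. ∎

We shall also use the following consequence of (9) and (11).

**(G)** Take a horizontal segment across $Q_i$ and an allowed word of $n$ steps starting at $i$. The points of the segment that follow this word form an interval of length between $2\kappa(C\Lambda)^{-n}$ and $2\kappa(C/\Lambda)^n$. The map $P^n$ sends this interval onto a graph over $-\kappa\le a\le\kappa$.

Indeed, for a graph $b=\varphi(a)$ of slope at most $1$, the equation $a=A_{ij}(a',\varphi(a))$ has exactly one solution for each $a'$, by contraction. By (11) the image is again a graph of slope at most $1$, and (G) follows by induction.

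*Proof of (b).* We first show that a passage on $\mathsf E$ with $a=\kappa$ escapes through the first quadrant. At its end $|\beta|\le\kappa/2$, so $u\ge\kappa/2$ and $p\ge\kappa/2$. Hence
$$w\ge\kappa/4,\qquad \dot w=xp+\dot xy\ge0.4R\kappa-4\kappa/R>0.$$
During the next unit of time, as long as $\kappa/4\le w\le1$, we have $r\ge0.7R$. Eq. (3) then gives $\ddot w\ge R^2\kappa/8-3\ge2$. So $w$ reaches $1$ while increasing, and Lemma 1 applies. By symmetry, on every ridge the passages with $a=\pm\kappa$ escape through the two adjacent channels.

Take a point of $\mathcal T$ and follow it to a point $(a_0,b_0)\in Q_i$ with an infinite itinerary. Keep the first $n$ steps of the itinerary. Add at most one step, so that the word ends at a prescribed ridge $j$. By (G), the segment $b=b_0$ contains points within $2\kappa(C/\Lambda)^n$ of $(a_0,b_0)$ that are mapped to the edges $a=\pm\kappa$ of $Q_j$.

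Since $n$ and $j$ are arbitrary, $\mathcal T\subset\partial\mathcal B_k$ for every $k$. The reverse inclusion holds because the basins are open and disjoint. All these sets are invariant, so a flow box transfers the statement to any transverse surface. ∎

*Proof of (c).* We use two standard facts about a horseshoe of a smooth surface diffeomorphism.

* Its intersection with a local unstable manifold has Hausdorff dimension $d$ near every point, where $d$ is the value at which the topological pressure of $-d\ln\|DP|_{E^u}\|$ vanishes [21].
* Its local stable manifolds extend to a $C^1$ foliation [22].

Our shift has entropy $\ln3$. By (11), $\ln\|DP|_{E^u}\|=\ln\Lambda+O(1)$ uniformly. The pressure equation therefore gives
$$\frac{\ln3}{\ln\Lambda+C}\le d\le\frac{\ln3}{\ln\Lambda-C}.$$
By the second fact, the local stable set has dimension $1+d$. By (a), $\mathcal T$ is locally a diffeomorphic image of a piece of this set times an interval of the flow. This gives both dimensions. The set $\mathcal T\cap\Pi$ is not empty, since it contains the centre of $\Pi$. Finally, $d<1$ for large $h$, so $\mathcal T$ has volume zero and $\mathcal T\cap\Pi$ has area zero. ∎

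*Proof of (d).* Let $D_n$ be the domain of $P^n$. By (G), its area lies between $(3/(C\Lambda))^n$ and $(3C/\Lambda)^n$, up to factors independent of $n$. Each step of $P$ takes a time between $t_-$ and $t_+$, where $t_\pm=\pi/\varepsilon+O(1)$. The Liouville volume is symplectic area times time.

By Lemma 6, a state that survives for a time $t$ reaches $D_n$ within time $L$, where $n=\lfloor(t-2L)/t_+\rfloor$. Hence $M(t)\le L\,\mathrm{area}(D_n)$. Conversely, for $n=\lceil(t+1)/t_-\rceil$, every state at most one time unit downstream of $D_n$ survives for a time $t$. For this $n$ we have $M(t)\ge\mathrm{area}(D_n)$.

Returning to the original time, we find that both limits have the form $(4\sqrt h+O(1))/(\pi+O(\varepsilon))$. ∎

*Proof of (e).* In the scaled variables $\Pi$ has area $\pi/\varepsilon$, and $N_-/N_0\le1-N_{de}/N_0$. It therefore suffices to prove two bounds. The orbits that return to $y=0$ occupy an area at most $C/\Lambda$, and those that escape with $y<0$ occupy an area at least $1/(C\Lambda)$.

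*Upper bound.* Let an orbit start on $\Pi$ and first return to $y=0$ at time $t_1$. By Lemma 1 it lies in $\mathcal I$ during $[0,t_1]$. Let $y$ attain its maximum on this interval at $t_*$. At that time $\dot y=0$, and $2x^2\le\varepsilon^2$ by (2).

We claim that $y(t_*)>2R$ for small $\varepsilon$. Otherwise, along a sequence $\varepsilon\to0$, the states at $t_*$ converge to a state with $x=0$ and $|\dot x|=1$. The ratio $Y(t)=y(t_*+t)/y(t_*)$ then converges, on a fixed short interval $[0,\theta]$, to the solution of
$$\ddot Y=2x^2Y,\qquad Y(0)=1,\qquad \dot Y(0)=0.$$
This solution is at least $1$ on $[0,\theta]$ and exceeds $1$ at $\theta$. For small $\varepsilon$, the coordinate $y$ would thus exceed $y(t_*)$ before its next zero, which is impossible.

Every time in $[0,t_1]$ with $y\ge2$ is inner. By (F), the orbit therefore makes a complete passage on $\mathsf N$ before $t_1$. Its initial point is obtained from a point of $Q_{\mathsf N}$ by flowing back to the preceding zero of $y$. This map preserves area locally, and $Q_{\mathsf N}$ has area $O(\Lambda^{-1})$ by (10).

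*Lower bound.* For $\varepsilon=0$, the point $(0,0)\in\Sigma_{\mathsf N}^-$ lies on the axial orbit, which crosses $y=0$ transversally. So does the orbit through $(a_0,f(a_0))$ for a small fixed $a_0\neq0$. It then stays in $y<0$, by convexity of $|y|$. Its past lies in $\mathcal I$ and it is none of the $\gamma_{ij}$. It must therefore reach the open set
$$\{|w|>1,\ d|w|/dt>0,\ y<0\}.$$
Since $F_\varepsilon\to f$, the same is true, for small $\varepsilon$, of every passage on $\mathsf N$ with $a$ in a fixed interval around $a_0$.

Now restrict $b$ to a small fixed interval around $0$. These passages start near $(0,0)\in\Sigma_{\mathsf N}^+$. There the backward flow along the $y$-axis gives an injective area-preserving map into $\Pi$. By (10), the image has area at least $1/(C\Lambda)$. ∎

### 4.2 Case II: Two channels of escape

In [6], trapped orbits also vanished from the grids, for $h$ above about $0.3$, when the perturbation was $-xy^2$. For this system the analogue of Theorem 1 is false. Repeated stability transitions of straight-line orbits are a classical phenomenon [13], and we only need to combine them with a stability theorem.

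**Theorem 2.** For $H=\frac12(\dot x^2+\dot y^2+x^2+y^2)-xy^2$ there are open intervals of energy $I_n$, with $\inf I_n\to\infty$, such that for almost every $h\in I_n$ the bounded orbits contain a nonempty open subset of the energy surface.

*Proof.* The periodic orbit $x=x_0\cos t$, $y=0$, with $x_0=\sqrt{2h}$, has the normal variational equation
$$\ddot\eta+(1-2x_0\cos t)\eta=0.$$
Let $\omega(x_0)$ be the mean number of zeros of a solution per period $2\pi$. By Floquet theory $\omega$ is continuous, and the multipliers are $e^{\pm i\pi\omega}$ whenever $\omega\notin\mathbb Z$.

We have $\omega(0)=2$. On $[2\pi/3,4\pi/3]$ the coefficient is at least $1+x_0$, so Sturm comparison gives $\omega\to\infty$ as $x_0\to\infty$. Hence for each $n\ge2$ there is an open interval $I_n$ of energies on which $n<\omega<n+1$. Continuity of $\omega$ forces $\inf I_n\to\infty$.

The trace of the monodromy is a nonconstant analytic function of $x_0$. So $\omega$ is analytic and nonconstant on $I_n$, and $\omega/2$ is Diophantine for almost every $h\in I_n$. By Herman's last geometric theorem [23], an elliptic fixed point of a smooth area-preserving map with Diophantine rotation number is stable. Applying this to the Poincaré map of the orbit, we obtain a neighbourhood consisting of bounded orbits. ∎

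## 5 Conclusions and discussion

Our results compare with the numerical findings of [6, 7] as follows.

1. In the four-channel system, stability islands of every size are absent at all large energies. Uncountably many trapped orbits remain, and Theorem 1(a) classifies them.
2. The four basins have the Wada property, both in the energy surface and on the phase plane.
3. The boundary remains fractal at every large finite energy. Its excess dimension decreases like $\ln3/(4\sqrt h)$.
4. The surviving volume decays exponentially, at a rate asymptotic to $4\sqrt h/\pi$.
5. The shares of the two less favoured channels appeared in [6] to level off near 5%. They in fact tend to zero like $h^{-1/4}e^{-4\sqrt h}$. The same law replaces the polynomial fit for direct escapes at high energy.
6. In the two-channel system, stability islands return at arbitrarily high energies. They surround the orbit that forms the rim of the phase plane.

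The threshold $h_0$ comes from compactness arguments and has not been computed. Theorem 1 therefore does not certify the particular energies plotted in [6]. The three-channel system is not covered either. Its limit system has bounded orbits of its own, so it requires a different argument.

## References

1. J. Kennedy, J. A. Yorke, Basins of Wada, Physica D 51 (1991) 213.
2. L. Poon, J. Campos, E. Ott, C. Grebogi, Wada basin boundaries in chaotic scattering, Int. J. Bifurcation Chaos 6 (1996) 251.
3. G. Contopoulos, Asymptotic curves and escapes in Hamiltonian systems, Astron. Astrophys. 231 (1990) 41.
4. H. E. Kandrup, C. Siopis, G. Contopoulos, R. Dvorak, Diffusion and scaling in escapes from two-degrees-of-freedom Hamiltonian systems, Chaos 9 (1999) 381.
5. G. Contopoulos, M. Harsoula, G. Lukes-Gerakopoulos, Periodic orbits and escapes in dynamical systems, arXiv:1203.1010.
6. E. E. Zotos, Escapes in Hamiltonian systems with multiple exit channels: Part I, arXiv:1505.03847.
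7. E. E. Zotos, Escape dynamics in a Hamiltonian system with four exit channels, arXiv:1511.04889.
8. E. E. Zotos, Escapes in Hamiltonian systems with multiple exit channels: Part II, arXiv:1511.04908.
9. A. Wagemakers, A. Daza, M. A. F. Sanjuán, The saddle-straddle method to test for Wada basins, arXiv:1901.10728.
10. P. H. Barboza Rossetto, V. Carvalho de Andrade, D. Müller, Robust Wada boundaries and entropy scaling in pp-wave spacetimes, arXiv:2601.09101.
11. A. R. Nieto, J. M. Seoane, M. A. F. Sanjuán, Period-doubling bifurcations and islets of stability in two-degree-of-freedom Hamiltonian systems, arXiv:2303.16116.
12. R. C. Churchill, G. Pecelli, D. L. Rod, Isolated unstable periodic orbits, J. Differential Equations 17 (1975) 329.
13. R. C. Churchill, G. Pecelli, D. L. Rod, Stability transitions for periodic orbits in Hamiltonian systems, Arch. Rational Mech. Anal. 73 (1980) 313.
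14. N. V. de Paulo, S. Kim, P. A. S. Salomão, A. Schneider, Transverse foliations for two-degree-of-freedom mechanical systems, arXiv:2409.00445.
15. T. Morita, The symbolic representation of billiards without boundary condition, Trans. Amer. Math. Soc. 325 (1991) 819.
16. M. Klein, A. Knauf, *Classical Planar Scattering by Coulombic Potentials*, Springer, 1992.
17. L. P. Shilnikov, On a Poincaré–Birkhoff problem, Math. USSR Sbornik 3 (1967) 353.
18. S. Aubry, G. Abramovici, Chaotic trajectories in the standard map: the concept of anti-integrability, Physica D 43 (1990) 199.
19. J. Moser, *Stable and Random Motions in Dynamical Systems*, Princeton University Press, 1973, Ch. III.
20. S. Wiggins, *Global Bifurcations and Chaos*, Springer, 1988, Ch. 2.
21. H. McCluskey, A. Manning, Hausdorff dimension for horseshoes, Ergodic Theory Dynam. Systems 3 (1983) 251.
22. J. Palis, F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations*, Cambridge University Press, 1993, Ch. 4 and Appendix 1.
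23. B. Fayad, R. Krikorian, Herman's last geometric theorem, Ann. Sci. Éc. Norm. Supér. 42 (2009) 193.
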